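\documentclass[a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Curl}{Curl}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dive}{div}
\newcommand{\Et}{\mathbf{E}_T}
\newcommand{\Ht}{\mathbf{H}_T}
\newcommand{\Gt}{\mathbf{G}_T}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\IW}{\mathcal{I}_W}
\newcommand{\IV}{\mathcal{I}_V}
\newcommand{\setC}{\mathbb{C}}
\newcommand{\setN}{\mathbb{N}}
\newcommand{\setR}{\mathbb{R}}
\newcommand{\setZ}{\mathbb{Z}}
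\newcommand{\spl}{\langle}
\newcommand{\spr}{\rangle}
\newcommand{\jump}[1]{[\![#1]\!]}
\newcommand{\dd}{\,\mathrm{d}}

\title{A short proof of the modal basis theorem for\\ coaxial electromagnetic step index fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the modes of a circular waveguide that has a perfectly conducting wall and is filled with concentric homogeneous layers.
Halla recently proved that, for small contrast and real or complex frequency, the tangential electric and magnetic fields of the modes form Riesz bases in the $\bH(\curl)$ spaces of the cross section and in the associated trace spaces.
He also excluded complex and backward modes for real frequencies.
We give a short, self-contained proof of the whole theorem.
It needs no asymptotics of Bessel functions and no external results on non-selfadjoint operators.
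The main tools are one energy estimate for the radial equation and the contraction principle.
\end{abstract}

\section{Introduction}

Expansions into modes underlie Dirichlet-to-Neumann maps and other transparent boundary conditions for electromagnetic waveguides \cite{Kim17,HallaMonk}.
To control such expansions in norm one would like the modes to form a Riesz basis.
For a homogeneous filling the modes come from the Dirichlet and Neumann Laplacians of the cross section.
A heterogeneous filling couples these two families, and selfadjointness is lost.
Completeness of the root vectors is known under various hypotheses \cite{Delitsyn00,SheSmi,HallaMonk}; see also \cite{BDM01} on root vectors of cylindrical waveguides.

For coaxial step index fibers of small contrast the Riesz basis property was established by Halla \cite[Thm.~5.5]{Halla26}, whose proof is the only one we know of.
It compares Maxwell's equations with two scalar selfadjoint problems.
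For these it derives eigenvalue gaps and trace bounds from uniform Bessel asymptotics, an induction over transmission determinants, and a localization of roots in several regimes.
It then applies the perturbation theory of Mityagin and Siegl \cite{MityaginSiegl19} together with a later extension.
A group velocity formula and the description of the trace spaces are taken from a companion article.

We keep the two scalar problems and the overall plan of \cite{Halla26}, as well as the Helmholtz decomposition of \cite{HallaMonk}.
The simplification rests on three observations.
\begin{enumerate}[(1)]
\item The gaps follow from a trace bound.
The derivative of a scalar eigenvalue with respect to the contrast is a sum of interface values of $\bar u\,\partial_ru$, where $u$ is the eigenfunction.
A single energy estimate bounds both this product and $u$ itself.
\item In suitable coordinates the modal problem is a matrix problem whose eigenvectors are fixed points of an explicit contraction.
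This gives the basis property in a whole scale of spaces at once.
\item The matrix is affine in $\omega^2$, so Cauchy's estimate excludes backward modes.
\end{enumerate}
The individual devices are classical.
The energy in (1) is the adiabatic invariant of Liouville--Green theory \cite[Ch.~6]{Olver74}, and the derivative is the Hellmann--Feynman formula.
The contraction in (2) is the Brillouin--Wigner iteration, a relative of Friedrichs' method of similar operators \cite{BKU19}, and we combine it with Bari's idea of quadratic closeness \cite[Ch.~VI]{GohbergKrein69}.
The resulting Lemma~\ref{lem:abstract} is essentially a special case of the perturbation results used in \cite{Halla26}, but we prove it directly.
We use no statement of \cite{Halla26}.

In Section~\ref{sec:evp} we formulate the eigenvalue problem and write it as a matrix equation.
Section~\ref{sec:sa} contains the trace and gap estimates.
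In Section~\ref{sec:nsa} we diagonalize the matrix and prove the main result, Theorem~\ref{thm:main}.

\section{The modal eigenvalue problem}\label{sec:evp}

\subsection{Setting and assumptions}\label{subsec:setting}

Let $\Gamma\subset\setR^2$ be the unit disc, with polar coordinates $(r,\theta)$, and let $\Omega:=\Gamma\times\setR^+$.
Fix radii $0=r_1<\dots<r_{N+1}=1$.
We may assume $N\geq2$, since an artificial interface can be added.
The coefficients $\epsilon,\mu$ are positive constants on each layer $r_l<r<r_{l+1}$.
The interfaces are the circles $r=r_l$, $l=2,\dots,N$, and $\jump{\cdot}_l$ is the outer minus the inner value at $r_l$.
For fixed reference values $\epsilon_0,\mu_0>0$ the contrast is
\[
\delta:=\|\epsilon-\epsilon_0\|_{L^\infty}+\|\mu-\mu_0\|_{L^\infty}.
\]
The frequency $\omega\in\setC\setminus\{0\}$ is fixed and is not a cut-off frequency of the homogeneous guide.
This means that $\omega^2\epsilon_0\mu_0$ is neither a Dirichlet nor a Neumann eigenvalue of $-\Delta$ on $\Gamma$.

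Dividing $\epsilon,\mu$ by $\epsilon_0,\mu_0$, and multiplying $\omega$, the electric field and the magnetic field by $\sqrt{\epsilon_0\mu_0}$, $\sqrt{\epsilon_0}$ and $\sqrt{\mu_0}$, we arrange that $\epsilon_0=\mu_0=1$.
We take $\delta\leq1/2$ and set $\chi:=\epsilon\mu-1$, so that $|\chi|\leq2\delta$.
\emph{The constants hidden in $\lesssim$ and $\simeq$ depend only on $\omega$ and the radii.}

We write $\spl\cdot,\cdot\spr$ and $\|\cdot\|$ for the scalar product and norm of $L^2(\Gamma)$ and of $\bL^2:=L^2(\Gamma)^2$.
Let
\[
R:=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
\curl\bF:=\partial_xF_2-\partial_yF_1,\qquad
\Curl u:=-R\nabla u,\qquad
W:=H^1_0(\Gamma),\qquad V:=H^1(\Gamma).
\]
A field $\bF\in\bL^2$ lies in $\bH_0(\curl;\Gamma)$ if and only if $v\mapsto\spl\bF,\Curl v\spr$ is $L^2$-bounded on $V$.
With $W$ in place of $V$ this characterizes $\bH(\curl;\Gamma)$.
We have $\nabla W\perp\Curl V$ and $\nabla V\perp\Curl W$, and the Helmholtz decompositions
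\begin{equation}\label{eq:helmholtz}
\bL^2=\nabla W\oplus\mu\Curl V=\nabla V\oplus\epsilon\Curl W
\end{equation}
are orthogonal for the weights $\mu^{-1}$ and $\epsilon^{-1}$ respectively.

The trace space $\bH^{-1/2}(\curl;\Gamma)$ consists of the tangential traces $\Gt|_{z=0}$ of the fields $\bG=(\Gt,G_3)\in\bH(\curl;\Omega)$, and carries the quotient norm.
The space $\bH_0^{-1/2}(\curl;\Gamma)$ is defined in the same way from the fields with zero tangential trace on the wall $\partial\Gamma\times\setR^+$.
We use a standard density theorem (\cite{BPS16}, after a cut-off in $z$).
If $S$ is the wall, the bottom $\Gamma\times\{0\}$, their union or empty, then the fields in $C_c^\infty(\overline\Omega)^3$ that vanish near $\overline S$ are dense among the $\bH(\curl;\Omega)$ fields with zero tangential trace on $S$.

A Riesz basis is the image of an orthonormal basis under an isomorphism.

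\subsection{The modal eigenvalue problem}

Consider electromagnetic fields $(\Et,E_3)e^{-\alpha z-i\omega t}$ and $(\Ht,H_3)e^{-\alpha z-i\omega t}$ with wavenumber $\beta=i\alpha$.
Maxwell's equations with a perfectly conducting wall ask for $\alpha\in\setC$ and a nonzero $(\Et,E_3,\Ht,H_3)\in\bL^2\times W\times\bL^2\times V$ such that
\begin{subequations}\label{eq:evp}
\begin{align}
-i\omega\epsilon\Et&=\Curl H_3-\alpha R\Ht,\label{eq:evp-a}\\
-i\omega\spl\epsilon E_3,w\spr&=\spl\Ht,\Curl w\spr\qquad\text{for all }w\in W,\label{eq:evp-b}\\
-i\omega\mu\Ht&=-\Curl E_3+\alpha R\Et,\label{eq:evp-c}\\
i\omega\spl\mu H_3,v\spr&=\spl\Et,\Curl v\spr\qquad\text{for all }v\in V.\label{eq:evp-d}
\end{align}
\end{subequations}
This is the problem of \cite{Halla26} in weak form.
The condition on the tangential component of $\Et$ at the wall is contained in \eqref{eq:evp-d}, and the one on the normal component of $\mu\Ht$ follows from \eqref{eq:evp-c} and \eqref{eq:evp-d}.

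A field has \emph{index} $m\in\setZ$ if its cylindrical components depend on $\theta$ through the factor $e^{im\theta}$.
The problem is rotation invariant, so each Fourier component of a solution satisfies \eqref{eq:evp}.
A \emph{mode} is a solution that has an index.

The system \eqref{eq:evp} is invariant under the exchange
\begin{equation}\label{eq:swap}
(\Et,E_3,\Ht,H_3;\,\epsilon,\mu;\,W,V)\longmapsto(\Ht,H_3,-\Et,-E_3;\,\mu,\epsilon;\,V,W).
\end{equation}
We state all auxiliary results for the electric field.
Their proofs are written so that they hold verbatim after \eqref{eq:swap}, with the subscript $0$ dropped from $\bH_0(\curl;\Gamma)$ and $\bH_0^{-1/2}(\curl;\Gamma)$.

\subsection{The tangential field formulation}

As in \cite{VD03}, we use $\alpha E_3$ as an unknown.
For $\lambda,\zeta\in\setC$ consider the following equations for $(\Et,p,q)\in\bL^2\times W\times V$:
\begin{subequations}\label{eq:red}
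\begin{align}
(\lambda+\zeta\chi)\Et&=\mu\Curl q-\nabla p,\label{eq:red-a}\\
\spl\epsilon\Et,\nabla w\spr&=-\spl\epsilon p,w\spr\qquad\text{for all }w\in W,\label{eq:red-b}\\
\spl\Et,\Curl v\spr&=\spl\mu q,v\spr\qquad\text{for all }v\in V.\label{eq:red-c}
\end{align}
\end{subequations}
The last two equations show that $\Et$ determines $p$ and $q$, and that $\Et\in\bH_0(\curl;\Gamma)$.

\begin{lemma}\label{lem:red}
Let $\zeta=\omega^2$ and $\lambda=\alpha^2+\omega^2$.
Each solution of \eqref{eq:evp} yields a solution of \eqref{eq:red} with $p=\alpha E_3$ and $q=i\omega H_3$.
For $\alpha\neq0$ this is a bijection between the solution spaces.
\end{lemma}
\begin{proof}
Equation \eqref{eq:evp-c} determines $\Ht$, and \eqref{eq:evp-d} is \eqref{eq:red-c}.
Multiplying \eqref{eq:evp-a} by $-i\omega\mu$ and inserting \eqref{eq:evp-c} turns it into \eqref{eq:red-a}.
Testing \eqref{eq:evp-a} with $\nabla w$ gives $i\omega\spl\epsilon\Et,\nabla w\spr=\alpha\spl\Ht,\Curl w\spr$.
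Hence, given \eqref{eq:evp-a}, equation \eqref{eq:red-b} is equivalent to $\alpha$ times \eqref{eq:evp-b}.
\end{proof}

\subsection{Coaxial separation of modes}

Consider the two scalar problems
\begin{equation}\label{eq:scalar}
\begin{aligned}
&u\in W,&\spl\epsilon\nabla u,\nabla w\spr&=\nu^2\spl\epsilon u,w\spr\quad\text{for all }w\in W,&\spl\epsilon u,u\spr&=1,\\
&u\in V,&\spl\mu\nabla u,\nabla v\spr&=\nu^2\spl\mu u,v\spr\quad\text{for all }v\in V,&\spl\mu u,u\spr&=1,
\end{aligned}
\end{equation}
and discard the constant Neumann eigenfunction.
For each $m$ we merge the eigenpairs of index $m$ of both problems into one sequence $(\nu_{j,m},u_{j,m})_{j\in\setN}$ with $0<\nu_{1,m}\leq\nu_{2,m}\leq\dots$.
We choose $u_{j,m}=(2\pi)^{-1/2}f_{j,m}(r)e^{im\theta}$ with real $f_{j,m}$.
We usually suppress $m$, and write $j\in\IW$ or $j\in\IV$ according to the problem that $u_j$ solves.
Poincar\'e's inequality and $|\nabla u_j|\geq|m||u_j|$ give
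\begin{equation}\label{eq:nu}
\nu_j\gtrsim1,\qquad\nu_j\geq|m|.
\end{equation}
Define
\[
\be_j:=\nabla u_j\quad(j\in\IW),\qquad\qquad\be_j:=\nu_j^{-1}\mu\Curl u_j\quad(j\in\IV).
\]
In the rest of this section sums run over all $m$ as well.
The first family is an orthogonal basis of $\nabla W$ for the weight $\epsilon$.
The second is an orthonormal basis of $\mu\Curl V$ for the weight $\mu^{-1}$.
By \eqref{eq:helmholtz} each $\bF\in\bL^2$ has a unique expansion $\bF=\sum c_j(\bF)\be_j$, and
\begin{equation}\label{eq:L2}
\|\bF\|^2\simeq\sum_{j\in\IW}\nu_j^2|c_j(\bF)|^2+\sum_{j\in\IV}|c_j(\bF)|^2.
\end{equation}
For $w\in W$ and $v\in V$ we have
\begin{equation}\label{eq:coord}
\begin{aligned}
c_j(\nabla w)&=\spl\epsilon w,u_j\spr&&\text{for }j\in\IW,\\
c_j(\mu\Curl v)=\nu_j\spl\mu v,u_j\spr,\qquad c_j(\bF)&=\nu_j^{-1}\spl\bF,\Curl u_j\spr&&\text{for }j\in\IV.
\end{aligned}
\end{equation}
Let $\ell^2_s$ be the sequence space with norm $\|c\|_s^2:=\sum\nu_j^{2s}|c_j|^2$.
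It is the orthogonal sum of the blocks $\ell^2_{s,m}$ with fixed $m$.

\begin{lemma}\label{lem:spaces}
The map $\bF\mapsto c(\bF)$ is an isomorphism $\bH_0(\curl;\Gamma)\to\ell^2_1$, and it extends to an isomorphism $\bH_0^{-1/2}(\curl;\Gamma)\to\ell^2_{1/2}$.
\end{lemma}
\begin{proof}
By the last formula in \eqref{eq:coord}, $\bF\in\bH_0(\curl;\Gamma)$ if and only if $\sum_{j\in\IV}\nu_j^2|c_j(\bF)|^2<\infty$, and this sum equals $\|\mu^{-1/2}\curl\bF\|^2$.
With \eqref{eq:L2} the first claim follows.

Let $\mathcal{G}:=H^1(\setR^+;\bH_0(\curl;\Gamma)\times W)$.
By the density theorem, $\bH_0(\curl;\Gamma)$ is dense in the trace space, and the quotient norm of its elements can be computed with extensions in $\mathcal{G}$.
It therefore suffices to compare the norms for finite sums $\bF=\sum c_j\be_j$.
For $\bG\in\mathcal{G}$ put $\bY:=\partial_z\Gt-\nabla G_3$ and $c(z):=c(\Gt(z))$.
The three-dimensional curl of $\bG$ is $(R\bY,\curl\Gt)$, so
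\[
\|\bG\|_{\bH(\curl;\Omega)}^2\simeq\int_0^\infty\big(\|c(z)\|_1^2+\|G_3\|^2+\|\bY\|^2\big)\dd z.
\]
By \eqref{eq:L2} and \eqref{eq:coord} we have $\|c'(z)\|_0\lesssim\|\bY\|+\|G_3\|$.
Hence
\[
\|c(0)\|_{1/2}^2\leq2\int_0^\infty\|c(z)\|_1\|c'(z)\|_0\dd z\lesssim\|\bG\|_{\bH(\curl;\Omega)}^2.
\]
Conversely, extend $\bF$ by $\Gt:=\sum c_je^{-\nu_jz}\be_j$ and $G_3:=-\sum_{j\in\IW}\nu_jc_je^{-\nu_jz}u_j$.
Then $\bY=-\sum_{j\in\IV}\nu_jc_je^{-\nu_jz}\be_j$, and $\|\bG\|_{\bH(\curl;\Omega)}^2\lesssim\int_0^\infty\sum\nu_j^2|c_j|^2e^{-2\nu_jz}\dd z=\frac12\|c\|_{1/2}^2$.
\end{proof}

We introduce the matrices
\[
\Lambda:=\diag(\nu_j),\qquad M_{jk}:=c_j(\chi\be_k),\qquad
K_{jk}:=\begin{cases}\spl\epsilon\be_k,\nabla u_j\spr,&j\in\IW,\ k\in\IV,\\0,&\text{otherwise}.\end{cases}
\]
Since $\epsilon$ and $\mu$ are radial, they are block diagonal with respect to $m$.

\begin{lemma}\label{lem:matrix}
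A field $\Et$ belongs to a solution of \eqref{eq:red} if and only if $c:=c(\Et)$ lies in $\ell^2_1$ and
\begin{equation}\label{eq:matrix}
(\Lambda^2+K-\zeta M)c=\lambda c.
\end{equation}
\end{lemma}
\begin{proof}
Let $\Et\in\bH_0(\curl;\Gamma)$.
By \eqref{eq:helmholtz}, equation \eqref{eq:red-a} determines $p$ and $q$, apart from an additive constant in the Neumann potential.
That constant is fixed by testing the corresponding equation, \eqref{eq:red-b} or \eqref{eq:red-c}, with $1$.
It remains to test with the $u_j$.
By \eqref{eq:coord}, equation \eqref{eq:red-a} reads
\[
\lambda c_j+\zeta(Mc)_j=\begin{cases}-\spl\epsilon p,u_j\spr,&j\in\IW,\\ \nu_j\spl\mu q,u_j\spr,&j\in\IV.\end{cases}
\]
Moreover $\spl\epsilon\Et,\nabla u_j\spr=\nu_j^2c_j+(Kc)_j$ for $j\in\IW$, and $\spl\Et,\Curl u_j\spr=\nu_jc_j$ for $j\in\IV$.
So \eqref{eq:red-b} and \eqref{eq:red-c}, tested with the $u_j$, are the rows of \eqref{eq:matrix}.
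\end{proof}

\section{The selfadjoint perturbation}\label{sec:sa}

\subsection{Traces of eigenfunctions}

The next estimate is the core of the proof.
It does not require the contrast to be small.
A dot denotes $r\partial_r$, the derivative with respect to $\log r$.

\begin{proposition}\label{prop:trace}
Let $\sigma$ be constant on each layer with $1/2\leq\sigma\leq2$.
Let $u=(2\pi)^{-1/2}f(r)e^{im\theta}$, with $f$ real and $\spl\sigma u,u\spr=1$, be a Dirichlet or Neumann eigenfunction of $-\dive\sigma\nabla u=\nu^2\sigma u$ with $\nu>0$.
Then
\[
f^2\lesssim\nu^{1/3}\quad\text{and}\quad|\sigma f\dot f|\lesssim\nu\qquad\text{at }r=r_2,\dots,r_N.
\]
\end{proposition}
\begin{proof}
Put $Q:=\nu^2r^2-m^2$.
The functions $f$ and $\sigma\dot f$ are continuous, and $\ddot f=-Qf$ in each layer.
The bounds \eqref{eq:nu} hold for $\nu$, and $\spl\sigma\nabla u,\nabla u\spr=\nu^2$ gives
\begin{equation}\label{eq:energy}
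\int_{r_N}^1(\nu^2f^2+\dot f^2)\dd r\lesssim\nu^2.
\end{equation}
Let $r_*:=|m|/\nu$ be the zero of $Q$, and fix $a,b$ with $r_N<a<b<1$.

\emph{Step 1: below the turning point.}\quad
In the first layer $f$ is a nonzero multiple of $J_{|m|}(\nu r)$.
For $m\neq0$ we may thus assume that $f$ and $\sigma\dot f$ are positive near $0$.
Since $r\partial_r(\sigma\dot f)=-\sigma Qf$, both remain positive and increase on $(0,r_*]$.
If $r_*\geq a$, their interface values are bounded by their values on $(r_N,a)$.
Then \eqref{eq:energy} gives $|f|\lesssim1$ and $|\sigma\dot f|\lesssim\nu$ at the interfaces, which suffices.
So let $r_*<a$.
By the same monotonicity it is enough to prove the two bounds on $I:=[\max\{r_*,r_2\},1]$.

\emph{Step 2: an almost conserved energy.}\quad
On $I$ we have $Q\geq0$.
Set
\[
\kappa:=\max\{Q,\nu^{4/3}\}^{1/2},\qquad P:=\kappa f^2+\kappa^{-1}\dot f^2\geq2|f\dot f|.
\]
We claim that $\sup_IP\lesssim\inf_IP$.
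Across an interface $P$ changes by a factor between $1/16$ and $16$.
Hence it suffices to consider a subinterval of one layer on which $Q-\nu^{4/3}$ does not change sign.

Suppose that $Q\leq\nu^{4/3}$ there.
Then $\kappa=\nu^{2/3}$ and $|\dot P|=2(\kappa-Q/\kappa)|f\dot f|\leq\nu^{2/3}P$.
Because $\dot Q\geq2r_2^2\nu^2$, the length of the subinterval in the variable $\log r$ is $\lesssim\nu^{-2/3}$.
So $\log P$ varies by a bounded amount.

Suppose that $Q\geq\nu^{4/3}$, and let $h:=\kappa^{-1}=Q^{-1/2}$.
Then
\[
\dot h=-\nu^2r^2Q^{-3/2}\in[-1,0),\qquad\ddot h=\nu^2r^2(\nu^2r^2+2m^2)Q^{-5/2}>0.
\]
Both $\dot P$ and $\dot h\,r\partial_r(f\dot f)$ equal $\dot h(\dot f^2-Qf^2)$.
Therefore $\tilde P:=P-\dot hf\dot f$ satisfies
\[
\tfrac12P\leq\tilde P\leq\tfrac32P,\qquad|r\partial_r\tilde P|=\ddot h|f\dot f|\leq\ddot h\tilde P.
\]
So $\log\tilde P$ varies by at most $\int\ddot h\dd(\log r)\leq1$.
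This proves the claim.

\emph{Step 3: conclusion.}\quad
On $(b,1)$ we have $(b^2-a^2)\nu^2\leq Q\leq\nu^2$ and thus $\kappa\simeq\nu$.
Now \eqref{eq:energy} gives $\inf_IP\lesssim\nu$, and by Step~2 we get $P\lesssim\nu$ on all of $I$.
Finally $f^2\leq\nu^{-2/3}P$ and $2|f\dot f|\leq P$.
\end{proof}

\subsection{Eigenvalue gaps}

For $\epsilon=\mu=1$ the numbers $\nu_j$ are the positive zeros $\nu_1^0<\nu_2^0<\dots$ of $JJ'$, where $J:=J_{|m|}$.
We recall that the zeros of $J$ and $J'$ interlace, and that $\nu_1^0\geq\max\{|m|,3/2\}$ \cite[\S10.21]{DLMF}.

\begin{proposition}\label{prop:gap}
If $\delta$ is small enough, then for all $j$ and $m$
\[
|\nu_j-\nu_j^0|\lesssim\delta,\qquad\nu_1\geq1,\qquad\nu_{j+1}-\nu_j\geq1.
\]
\end{proposition}
\begin{proof}
By Bessel's equation the phase $\vartheta:=\arg(J'+iJ)$ satisfies
\[
|\vartheta'(x)|=\frac{|J'^2+x^{-1}JJ'+(1-m^2x^{-2})J^2|}{J'^2+J^2}\leq\frac32\qquad\text{for }x\geq\max\{|m|,1\}.
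\]
Between a zero of $J$ and a zero of $J'$ it changes by at least $\pi/2$.
Hence $\nu_{j+1}^0-\nu_j^0\geq\pi/3>1$.

Now take one of the problems \eqref{eq:scalar} at index $m$, call its coefficient $\sigma$, and replace $\sigma$ by $\sigma^t$, $t\in[0,1]$.
All eigenvalues are simple, because the radial solution that is regular at $0$ is unique up to a factor.
So the $n$th positive eigenvalue $\nu^2$ and its normalized eigenfunction $u$ depend smoothly on $t$ \cite[Ch.~VII]{Kato95}.
We differentiate the Rayleigh quotient and apply Green's formula in each layer:
\[
2\nu\,\partial_t\nu=\int_\Gamma(\log\sigma)\,\sigma^t\big(|\nabla u|^2-\nu^2|u|^2\big)
=-\sum_{l=2}^N\jump{\log\sigma}_l\,(\sigma^tf\dot f)(r_l).
\]
By Proposition~\ref{prop:trace} the right-hand side is $O(\delta\nu)$, that is, $|\partial_t\nu|\lesssim\delta$.
Thus each $\nu$ moves by $O(\delta)$ from its Bessel zero, and all three assertions follow for small $\delta$.
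\end{proof}

\section{The non-selfadjoint perturbation}\label{sec:nsa}

\subsection{Local subordinate perturbations}

In this subsection $m$ is fixed, $\Lambda$, $K$ and $M$ denote the blocks of index $m$, and $g_j:=\nu_j^{1/6}$.

\begin{lemma}\label{lem:entries}
For all $j,k\in\setN$ we have $|K_{jk}|+|M_{jk}|\lesssim\delta g_jg_k$.
\end{lemma}
\begin{proof}
Let $j\in\IW$ and $k\in\IV$.
Since $\spl\Curl u_k,\nabla u_j\spr=0$, polar coordinates give
\[
K_{jk}=\overline{M_{kj}}=\frac{\spl\chi\Curl u_k,\nabla u_j\spr}{\nu_k}
=\frac{im}{\nu_k}\int_0^1\chi\,(f_jf_k)'\dd r
=-\frac{im}{\nu_k}\sum_{l=2}^N\jump{\chi}_l\,(f_jf_k)(r_l).
\]
There are no end terms, as $mf_jf_k$ vanishes at $0$ and $1$.
For these entries the bound follows from \eqref{eq:nu} and Proposition~\ref{prop:trace}.

For $k\in\IV$ and any $j$, \eqref{eq:L2} gives $|M_{jk}|\lesssim\|\chi\be_k\|\lesssim\delta$.

It remains to treat $M_{jk}$ for $j,k\in\IW$.
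Let $\varphi:=(2\pi)^{-1/2}\phi(r)e^{im\theta}$, where $\phi$ is affine on each $[r_l,r_{l+1}]$, equals $f_k$ at $r_2,\dots,r_N$, and vanishes at $0$ and $1$.
Proposition~\ref{prop:trace} gives $\|\varphi\|\lesssim g_k$ and $\|\nabla\varphi\|\lesssim(1+|m|)g_k\lesssim\nu_jg_k$.
As $u_k-\varphi$ vanishes on the interfaces, $w:=\chi(u_k-\varphi)$ lies in $W$, and $\chi\be_k=\nabla w+\chi\nabla\varphi$.
By \eqref{eq:coord} and \eqref{eq:L2},
\[
|M_{jk}|\lesssim\|w\|+\nu_j^{-1}\|\chi\nabla\varphi\|\lesssim\delta g_k.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:abstract}
There is an absolute constant $\eta_0\in(0,1/32]$ with the following property.
Let $\nu_1\geq1$ and $\nu_{j+1}-\nu_j\geq1$ for all $j$, and let $B$ be a matrix with $|B_{jk}|\leq\eta g_jg_k$, where $\eta\leq\eta_0$.
Then there are a matrix $S$ and numbers $\lambda_k$ such that
\begin{gather*}
(\Lambda^2+B)S=S\diag(\lambda_k)\quad\text{as maps }\ell^2_{1,m}\to\ell^2_{-1,m},\\
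\|S-I\|_{\ell^2_{s,m}\to\ell^2_{s,m}}\leq\tfrac12\quad\text{for all }|s|\leq1,\qquad\qquad
|\lambda_k-\nu_k^2|\leq2\eta g_k^2.
\end{gather*}
The discs $|\lambda-\nu_k^2|\leq2\eta g_k^2$ are disjoint.
If $B$ is affine in a complex parameter and the bound on $B$ holds on an open set of parameters, then each $\lambda_k$ is holomorphic on that set.
\end{lemma}
\begin{proof}
Fix $k$.
For $j\neq k$ put $d_{jk}:=|\nu_j^2-\nu_k^2|\geq(\nu_j+\nu_k)|j-k|$.
In particular $d_{jk}\geq g_j^2+g_k^2$, so the discs are disjoint.
Let $|c|_*:=\sum_jg_j|c_j|$, so that $|(Bc)_j|\leq\eta g_j|c|_*$.
On the complete metric space $\{c\colon c_k=1,\ |c|_*\leq2g_k\}$ define
\[
\lambda(c):=\nu_k^2+(Bc)_k,\qquad\Phi(c)_k:=1,\qquad\Phi(c)_j:=\frac{(Bc)_j}{\lambda(c)-\nu_j^2}\quad(j\neq k).
\]
A fixed point of $\Phi$ satisfies $(\Lambda^2+B)c=\lambda(c)c$.
We have $|\lambda(c)-\nu_k^2|\leq2\eta g_k^2\leq d_{jk}/2$, and so $|\lambda(c)-\nu_j^2|\geq d_{jk}/2$.
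For $j\neq k$ this yields
\begin{equation}\label{eq:phi}
|\Phi(c)_j|\leq\frac{4\eta g_jg_k}{d_{jk}},\qquad
|\Phi(c)_j-\Phi(\tilde c)_j|\leq\Big(\frac{2\eta g_j}{d_{jk}}+\frac{8\eta^2g_jg_k^2}{d_{jk}^2}\Big)|c-\tilde c|_*\leq\frac{4\eta g_j}{d_{jk}}|c-\tilde c|_*.
\end{equation}
Since $\nu_j\geq j$, the Cauchy--Schwarz inequality gives
\[
\sum_{j\neq k}\frac{g_j^2}{d_{jk}}\leq\sum_{j\neq k}\frac{j^{-2/3}}{|j-k|}\leq4.
\]
Hence $\Phi$ maps the space into itself and has Lipschitz constant $16\eta\leq1/2$.
Let its fixed point $c$ be the $k$th column of $S$, and let $\lambda_k:=\lambda(c)$.
The iterates of $\Phi$ that start at the $k$th unit vector are holomorphic in the parameter and converge uniformly, so $\lambda_k$ is holomorphic.

Let $s\in[0,1]$ and $j\neq k$.
Then $(\nu_j/\nu_k)^s\leq(\nu_j+\nu_k)/\nu_k$ and $\nu_j\leq2\nu_k|\nu_j-\nu_k|$.
With \eqref{eq:phi} we obtain
\[
\Big(\frac{\nu_j}{\nu_k}\Big)^s|S_{jk}|\leq\frac{4\eta g_jg_k}{\nu_k|\nu_j-\nu_k|}\leq8\eta\,k^{-2/3}|j-k|^{-5/6}.
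\]
The right-hand side is square summable over all pairs $j\neq k$.
For $s\in[-1,0]$ the same bound holds with $j$ and $k$ exchanged, because $g_jg_k/d_{jk}$ is symmetric.
So the Hilbert--Schmidt norm of $S-I$ on $\ell^2_{s,m}$ is at most an absolute constant times $\eta$.
This determines $\eta_0$.

Finally, $\Lambda^2+B$ is bounded from $\ell^2_{1,m}$ to $\ell^2_{-1,m}$, because $(g_j)\in\ell^2_{-1,m}$.
The asserted identity holds on the unit vectors, and hence everywhere.
\end{proof}

\subsection{Main result}

\begin{theorem}[{Halla \cite[Thm.~5.5]{Halla26}}]\label{thm:main}
In the setting of Section~\ref{subsec:setting} there is $\delta_0>0$ such that the following holds for $\delta<\delta_0$.
Every solution $(\alpha,(\Et,E_3,\Ht,H_3))$ of \eqref{eq:evp} has $\alpha\neq0$ and is a finite sum of modes, and $(-\alpha,(\Et,-E_3,-\Ht,H_3))$ is again a solution.
Up to this symmetry and scalar factors, the modes of index $m$ form a sequence, with eigenvalues $\alpha_{k,m}$ and tangential fields $\mathbf{E}_{T,k,m}$, $\mathbf{H}_{T,k,m}$, $k\in\setN$.
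In IV--VII the families run over all $k\in\setN$ and $m\in\setZ$.
\begin{enumerate}[I.]
\item Each $\pm\alpha_{k,m}$ is an algebraically simple eigenvalue of the problem of index $m$.
\item If $\omega$ is real, then every $\alpha_{k,m}^2$ is real.
\item If $\omega$ and $\beta:=i\alpha_{k,m}$ are real, then $\frac{\beta}{\omega}\frac{d\beta}{d\omega}>0$.
\item The normalized fields $\mathbf{E}_{T,k,m}$ form a Riesz basis of $\bH_0(\curl;\Gamma)$.
\item The normalized fields $\mathbf{E}_{T,k,m}$ form a Riesz basis of $\bH_0^{-1/2}(\curl;\Gamma)$.
\item The normalized fields $\mathbf{H}_{T,k,m}$ form a Riesz basis of $\bH(\curl;\Gamma)$.
\item The normalized fields $\mathbf{H}_{T,k,m}$ form a Riesz basis of $\bH^{-1/2}(\curl;\Gamma)$.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Preliminary.}\quad
Let $\delta$ be small.
By Proposition~\ref{prop:gap} and Lemma~\ref{lem:entries}, Lemma~\ref{lem:abstract} applies to $B=K-\zeta M$ for all $m$ and all $|\zeta-\omega^2|<1$, with a common $\eta\lesssim\delta$.
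It provides $S_m$ and $\lambda_{k,m}(\zeta)$.
The matrix $S_m$ is invertible on $\ell^2_{\pm1,m}$, and the $\lambda_{k,m}$, $k\in\setN$, are distinct.
So these are all the eigenvalues of \eqref{eq:matrix} at index $m$, they are algebraically simple, and the eigenvectors are the columns of $S_m$.

Take $\zeta=\omega^2$.
Proposition~\ref{prop:gap} gives $|\lambda_{k,m}-(\nu^0_{k,m})^2|\lesssim\delta\nu^0_{k,m}$.
The cut-off assumption and the discreteness of the Laplace spectra give $|\omega^2-(\nu^0_{k,m})^2|\gtrsim(\nu^0_{k,m})^2$.
Hence $\lambda_{k,m}\neq\omega^2$ for all $k,m$ if $\delta$ is small.
By Lemmas~\ref{lem:red} and~\ref{lem:matrix}, $\alpha=0$ thus forces $\Et=0$.
By \eqref{eq:swap} it also forces $\Ht=0$, and then $E_3=H_3=0$ by \eqref{eq:evp-b} and \eqref{eq:evp-d}.
So $\alpha\neq0$.

The same two lemmas now show that the modes of index $m$ are given by $\alpha_{k,m}^2=\lambda_{k,m}-\omega^2$, with $c(\mathbf{E}_{T,k,m})$ the $k$th column of $S_m$.
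We fix the sign by $\arg\alpha_{k,m}\in(-\pi/2,\pi/2]$.
The symmetry $\alpha\mapsto-\alpha$ is read off from \eqref{eq:evp}.
Since $|\lambda_{k,m}|\gtrsim\nu_{k,m}^2\geq\max\{k^2,m^2\}$, only finitely many modes share a given $\alpha$.

\emph{I.}\quad
The eigenspace at index $m$ is one-dimensional by the above.
An associated vector $(\Et',E_3',\Ht',H_3')$ of a mode $(\Et,E_3,\Ht,H_3)$ would solve \eqref{eq:evp} with the extra terms $-R\Ht$ and $R\Et$ on the right of \eqref{eq:evp-a} and \eqref{eq:evp-c}.
The computation of Lemma~\ref{lem:red} then gives \eqref{eq:red} for $(\Et',\alpha E_3'+E_3,i\omega H_3')$, with the extra term $2\alpha\Et$ on the left of \eqref{eq:red-a}.
In coordinates this is $(\Lambda^2+B-\lambda)c(\Et')=2\alpha\,c(\Et)$, which contradicts the algebraic simplicity of $\lambda$.

\emph{II.}\quad
Let $\zeta$ be real and $\rho(x,y):=(x,-y)$.
The reflection $(\Et,p,q)\mapsto(\rho\,\Et\circ\rho,\ p\circ\rho,\ -q\circ\rho)$ preserves \eqref{eq:red} and sends $(m,\lambda)$ to $(-m,\lambda)$.
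Complex conjugation sends $(m,\lambda)$ to $(-m,\bar\lambda)$.
So $\overline{\lambda_{k,m}(\zeta)}$ is an eigenvalue of index $m$ in the $k$th disc.
This disc contains only one, so $\lambda_{k,m}(\zeta)$ is real.

\emph{III.}\quad
The branch $\beta(\omega)$ satisfies $\beta^2=\omega^2-\lambda_{k,m}(\omega^2)$, so
\[
\frac{\beta}{\omega}\frac{d\beta}{d\omega}=1-\lambda_{k,m}'(\omega^2).
\]
This number is real by the proof of II.
If $\beta$ is real, then $\lambda_{k,m}<\omega^2$ and hence $\nu_{k,m}\lesssim1$.
Cauchy's estimate for $\lambda_{k,m}-\nu_{k,m}^2$ on the disc $|\zeta-\omega^2|<1$ gives $|\lambda_{k,m}'(\omega^2)|\leq2\eta\nu_{k,m}^{1/3}\lesssim\delta$.
This is less than $1$ for small $\delta$.

\emph{IV and V.}\quad
The operator $\bigoplus_mS_m$ is within distance $1/2$ of the identity on $\ell^2_1$ and on $\ell^2_{1/2}$, and so it is an isomorphism of both spaces.
It maps the unit vectors to the sequences $c(\mathbf{E}_{T,k,m})$.
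Lemma~\ref{lem:spaces} gives the claims.

\emph{VI and VII.}\quad
These are IV and V after the exchange \eqref{eq:swap}.
\end{proof}

\begin{remark}
Two points of the formulation deserve comment.
First, simplicity in I refers to a fixed index $m$, as it does in the proof in \cite{Halla26}.
It cannot hold for the unseparated problem, since the reflection above shows that $m$ and $-m$ have the same eigenvalues.
Second, the proof in \cite{Halla26} describes the trace spaces by interpolation of order $1/2$.
In our coordinates that interpolation space is $[\ell^2_0,\ell^2_1]_{1/2}=\ell^2_{1/2}$, so by Lemma~\ref{lem:spaces} it agrees with the space used here.
\end{remark}

\end{document}
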